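# The intuitionistic fragment of computability logic at the predicate level

Claude

*Autonomous unpublished manuscript*

**Abstract**

Japaridze conjectured that Heyting's predicate calculus is sound and complete with respect to the semantics of computability logic, and proved this at the propositional level. This paper shows that the conjecture is false, and that no recursively enumerable calculus can take the place of Heyting's: the valid sentences, and likewise the uniformly valid ones, form a $\Pi^1_1$-hard set. It also identifies all sets of intuitionistic operators for which the conjecture does hold. In the presence of implication, these are the sets without quantifiers and the sets containing neither disjunction nor the existential quantifier.

# 1 Introduction

*Computability logic* (CL) [1] reads formulas as games between a machine and its environment. A formula is valid when some machine wins it under each interpretation of its atoms. Intuitionistic conjunction, disjunction and the quantifiers become the choice operations $\sqcap,\sqcup,\sqcap x,\sqcup x$. Implication becomes the operation $⟜$ of reduction with unlimited reuse of the antecedent, and absurd becomes a problem $\$$ of universal strength.

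Conjecture 25.8 of [1] says that the valid formulas of this language are exactly the theorems of Heyting's predicate calculus **INT**. Japaridze proved soundness in [2], completeness for implicative propositional formulas in [3], and completeness for all propositional formulas in [4], where the predicate level is named as the remaining step. Mezhirov and Vereshchagin [8] gave a shorter proof for the positive propositional fragment. If absurd is read instead as the always-lost game, some unprovable propositional formulas become valid (see [7]), but that is not the semantics of the conjecture. To our knowledge, the predicate case has remained open.

We settle it in the negative. Consider the hypotheses

$$\sqcap x\big((T(x) ⟜ G) ⟜ G\big),\qquad \sqcap xT(x) ⟜ Z(1)\sqcup Z(2),$$
$$\big(\sqcap xT(x) ⟜ Z(1)\big) ⟜ G,\qquad \big(\sqcap xT(x) ⟜ Z(2)\big) ⟜ G. \tag{1}$$

**INT** does not derive $G$ from them. Yet a machine can solve $G$ with these four resources. The first lets it trade the task $G$ for a new task $G$ in which $T(0)$ is available. Repeating this, it obtains $T(1)$, $T(2)$, and so on, and feeds all of them to a single session of the second resource. If the process went on forever, that session would receive everything it could ask for and would still give no answer, so the environment would lose. The environment must therefore choose $Z(1)$ or $Z(2)$ at some finite stage. The machine then finishes with the third or the fourth resource. The difficulty is that the environment may fork each of the nested tasks. The machine keeps up by forking its unfinished session, which $⟜$ permits.

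Adding this principle to **INT** would not help. The stage at which the environment answers is a natural number of its own choosing, and this gives the machine a form of the $\omega$-rule. We use it to reduce well-foundedness of recursive trees to validity. None of the sentences involved contains $\$$, so these results do not depend on how absurd is read. In the positive direction, we extend completeness to all first-order sentences without $\sqcup$ and $\sqcup x$. Together with [4], this decides the conjecture for every set of operators.

Several tools are borrowed. The fresh-number counterstrategy of Section 6.3, the diagonalization of Lemma 3.4 and the elimination of $\$$ in Section 7 are adapted from [4]. Mirroring the adversary's forks is the idea behind the closure of computability under branching recurrence [5]. Telling threads apart by an endless supply of fresh moves, as in Section 8, comes from the completeness proof in [6]. The hypotheses (1) combine the shapes of two familiar principles, double negation shift and the Kreisel–Putnam axiom.

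# 2 Intuitionistic logic

## 2.1 Syntax

Terms are variables and the constants $0,1,2,\ldots$ (starting from $0$ rather than $1$ is immaterial). Formulas are built from nonlogical atoms $P(t_1,\ldots,t_n)$ using

$$⟜,\quad \sqcap,\quad \sqcup,\quad \sqcap x,\quad \sqcup x,\quad \$ .$$

For a subset $O$ of these six operators, an **$O$-sentence** is a closed formula that uses only operators from $O$. Quantifiers bind most tightly. The operator $⟜$ binds least tightly and associates to the right.

For a list $\Gamma=H_1,\ldots,H_r$, both $\Gamma\Rightarrow K$ and $\Gamma ⟜ K$ stand for $H_1 ⟜ \cdots ⟜ H_r ⟜ K$. We use **INT** freely in natural deduction style, as well as its soundness for Kripke models.

## 2.2 Computability-logic semantics

All games are static games in the sense of [5]. We recall what is needed. A game has two roles, which we call **provider** (the role of $\top$) and **user** (the role of $\bot$). The machine is the provider of the overall game. In the context of a given run, a game or subgame is **true** if its provider has won it, and **false** otherwise.

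- In a finite or infinite choice conjunction the user chooses a conjunct, and play continues in it. If no choice is made, the game is true. In a choice disjunction the provider chooses, and without a choice the game is false.
- In $A\to B$ both games are played, and the provider of the whole is the user of $A$ and the provider of $B$. The game is false iff $A$ is true and $B$ is false.
- The branching recurrence $⫰A$ starts with one **copy** of $A$. The user may at any time **split** a copy into two, both inheriting its position. Copies are thus the leaves of a growing binary tree. A move in $A$ may be made at any node, and counts as a move in every copy descending from that node. A **thread** is a complete branch of the tree built during the whole play. Equivalently, it is a sequence of copies, one for each moment, each equal to or descending from the previous one. The game $⫰A$ is true iff all its threads are true.
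- $A ⟜ B$ is $⫰A\to B$.

The first player to make an illegal move loses, so we always assume that the adversary of the strategy under discussion moves legally.

There are two effectively equivalent models of machines [5]. The adversary of an **HPM** may make finitely many moves between any two of its steps. The adversary of an **EPM** may make one move each time it is granted permission, and permission must be granted infinitely often. A game may depend on a **valuation** of the variables. The machine can read the valuation, and it **solves** the game if it wins on every valuation against every adversary.

An **interpretation** $^*$ assigns a game to each closed nonlogical atom. These games may depend on the valuation, through variables foreign to the sentence considered. The connectives are read as above, and the quantifiers as the infinite choice combinations of their instances. As in [2, 4], $\$^*$ is the choice conjunction of an arbitrary game, called its **base**, and the interpretations of all closed nonlogical atoms in a fixed effective order.

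A sentence $K$ is **valid** if $K^*$ has a solution for every $^*$. It is **uniformly valid** if one machine, a **uniform solution**, solves $K^*$ for every $^*$. Fixing the valuation turns any interpretation into one by constant games, so only such interpretations matter for uniform validity. We often omit $^*$.

## 2.3 Main theorem

**Theorem 2.1** *Let $O\subseteq\{⟜,\sqcap,\sqcup,\sqcap x,\sqcup x,\$\}$.*

*(a) If $O$ includes neither $\{⟜,\sqcup x\}$ nor $\{⟜,\sqcup,\sqcap x\}$, then an $O$-sentence is provable in* **INT** *iff it is valid iff it is uniformly valid.*

*(b) If $O$ includes one of these two sets, then some uniformly valid $O$-sentence is not provable in* **INT**.

*(c) If $O$ contains $⟜$, $\sqcap x$ and at least one of $\sqcup,\sqcup x$, then the set of valid $O$-sentences and the set of uniformly valid $O$-sentences are both $\Pi^1_1$-hard under many-one reductions.*

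By (c), neither the intuitionistic fragment nor any larger fragment of CL has a recursively enumerable, or even hyperarithmetical, axiomatization. We do not prove a matching upper bound. Nor do we decide whether the incomplete fragments without $\sqcap x$ are recursively enumerable.

Clause (b) is proved in Section 5 and clause (c) in Section 6, both from the main lemma of Section 4. Clause (a) is proved in Sections 7–9.

# 3 Combining and defeating machines

**Fact 3.1** ([2]) *From an* **INT**-*proof of a sentence one can effectively construct a uniform solution for it.*

**Fact 3.2** ([5]; see Facts 3.2 and 3.3 of [4]) *There is an effective operation on machines which, for all games $A$ and $B$, turns solutions of $A$ and $A ⟜ B$ into a solution of $B$.*

So every inference of **INT** can be carried out effectively on solutions. For a propositional inference, arbitrary games may stand in place of the atoms. We refer to this as **composition**.

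**Lemma 3.3** *Given a program that outputs machines $\mathcal M_0,\mathcal M_1,\ldots$, one can construct, without running it, a machine that solves $\Gamma\Rightarrow A_0\sqcap A_1\sqcap\cdots$ whenever each $\mathcal M_i$ solves $\Gamma\Rightarrow A_i$.*

**Proof.** Wait for the adversary to choose some $i$. If it never does, the game is won. Otherwise compute $\mathcal M_i$, pass to it the moves made so far in $\Gamma$, and play as it does. The delay is harmless because the games are static. $\Box$

**Lemma 3.4** *Let $K$ be a $\$$-free sentence. Suppose that for every HPM $\mathcal H$ and valuation $e$ there are a run generated by $\mathcal H$ on $e$, and an interpretation by constant games, under which this run of $K$ is lost. Then $K$ is not valid.*

**Proof.** Let $\mathcal H_0,\mathcal H_1,\ldots$ list all HPMs, and let $v$ be a variable not in $K$. Choose valuations $e_c$ with $e_c(v)=c$. On each valuation sending $v$ to $c$, let $^*$ agree with the interpretation given for $\mathcal H_c$ and $e_c$. Then $\mathcal H_c$ fails to win $K^*$ on $e_c$, for every $c$. $\Box$

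# 4 Main lemma

Throughout Sections 4–6, $\mathcal Z$ is either $\{1,2\}$ or $\mathbb N$. In a formula, $\bigsqcup_z Z(z)$ means $Z(1)\sqcup Z(2)$ in the first case and $\sqcup zZ(z)$ in the second.

Given games $T_b$, $L_n$ ($b,n\in\mathbb N$) and $Z_z$ ($z\in\mathcal Z$), put

$$T=T_0\sqcap T_1\sqcap\cdots,\qquad I=T ⟜ \textstyle\bigsqcup_z Z_z,$$
$$S_n=(T_n\sqcap T_n ⟜ L_{n+1}) ⟜ L_n,\qquad S_{n,z}=(T ⟜ Z_z) ⟜ L_n .$$

Let $S$ be the choice conjunction of all $S_n$ and $S_{n,z}$ in a fixed effective order. We write $T_n\sqcap T_n$ instead of $T_n$ only so that this game, like $T$, begins with a choice by its user.

**Lemma 4.1** *There is a machine, depending only on $\mathcal Z$, that solves $S ⟜ I ⟜ L_0$ for all games $T_b,L_n,Z_z$.*

## 4.1 Terminology and notation

After the machine has chosen a conjunct in a copy of $S$, that copy has the form $⫰(⫰P\to G)\to L_n$. We call $L_n$ its **conclusion**, and the copies of $⫰P\to G$ its **cells**. In a cell, $⫰P$ is the **premise** and $G$ is the **goal**. Cells are split by the adversary. Within a cell, the machine is the provider of the goal and the user of the premise. A premise **offers** $n$ if $P=T_n\sqcap T_n$, and offers every number if $P=T$. We add a **root** cell, which has no premise and whose goal is the consequent $L_0$ of the whole game.

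A **request for $b$** is a copy of $T$, in the antecedent of a copy of $I$, in which the adversary has chosen $T_b$.

In $⫰S$, and in each premise, the machine keeps one untouched copy in reserve. To **draw** a conjunct is to split the reserve and choose that conjunct in one half. The adversary has no legal move in a reserve. Hence each of its moves in $⫰S$ affects only descendants of a single drawn copy.

Two subgames are **linked** if the machine keeps their positions identical by copying moves. They will always be instances of the same game, with the machine as the provider of one and the user of the other.

## 4.2 The strategy

Our machine is an EPM that works in rounds and maintains the following structure.

The cells form a finite tree, and each is **open**, **inner** or **final**. An inner cell owns a copy of $S$, whose cells are its children. Open and final cells have no children, and each owns a copy of $I$. Every copy of $I$ and every non-reserve copy of $S$ has exactly one owner. A non-final cell of depth $n$ has goal $L_n$. The links are these:

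- the goal of an inner cell is linked to the conclusion of its copy of $S$;
- the goal $Z_z$ of a final cell is linked to the chosen disjunct $Z_z$ of its copy of $I$;
- a request for $b$ may be linked to a copy of $T_b$ drawn from the premise of the cell owning that copy of $I$, or from the premise of an ancestor of that cell.

Every copy drawn from a premise is linked. The machine makes no moves in goals, requests or disjuncts that are not yet linked. Initially the root is open and owns the only copy of $I$. A round has three steps.

**Step 1.** Grant permission, and reply to the adversary's move as follows.

- If it moves within a linked subgame, copy the move to the other end of the link.
- If it splits a linked request, split the other end too, and link the halves in pairs.
- If it splits a cell $c$, split every copy of $S$ or $I$ owned by $c$ or by a descendant of $c$. This duplicates the subtree at $c$, together with all links inside it. Give one duplicate to each half of $c$. The only links leaving the subtree join requests to copies drawn from premises of proper ancestors of $c$. Split those copies too, and give one half to each duplicate of the request.

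Other moves need no reply.

**Step 2.** For each cell $c$ that is open at the start of this step, with depth $n$, do the following. If no disjunct has been chosen in its copy of $I$, draw $S_n$. If $Z_z$ has been chosen, draw $S_{n,z}$. Make $c$ an inner cell owning the new copy of $S$. The single cell of that copy takes over the copy of $I$. It is open in the first case and final in the second. Set up the required links for the goal of $c$ and, in the second case, for the goal of its child.

**Step 3.** For each unlinked request for $b$, look for a premise offering $b$ in the cell that owns its copy of $I$ or in an ancestor of that cell. If there is one, draw $T_b$ from the nearest such premise and link it to the request.

One move of the adversary may affect several copies in Step 1. But it is made either in $L_0$, or in $⫰I$, or in descendants of a single drawn copy of $S$. So it never affects both ends of a link. Also, all cells that it splits have the same depth, and hence have disjoint subtrees. The replies therefore do not interfere with each other.

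When a link is set up, one end is new and the other contains only moves of the adversary. The machine copies these at once. Thus linked subgames have identical positions at the end of each round, and all moves of the machine are legal. Each round is finite, so permission is granted infinitely often.

## 4.3 Why the strategy wins

Suppose a run is lost. Then $⫰S$ and $⫰I$ are true and $L_0$ is false.

A **lineage** is a sequence of cells, one for each round from its creation on, each being the previous cell or one of its duplicates. A lineage determines threads of the recurrences enclosing its cells, so its goal and premise are true or false. Call it **bad** if its goal is false and its premise, if any, is true. The root is a bad lineage.

**Claim 4.2** *For every bad lineage of non-final cells there is a bad lineage of their children.*

**Proof.** From some round on, the cells of the lineage are inner. The copies of $S$ that they own determine a thread of $⫰S$, which is true. Its conclusion has the same run as the goal of the lineage, so it is false. Hence its antecedent $⫰(⫰P\to G)$ has a false thread. The cells along that thread form the required lineage. $\Box$

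Starting from the root, we get a chain $c_0,c_1,\ldots$ of bad lineages that is infinite or ends with a final one. At the end of each round, the deepest member of the chain that exists so far owns a copy of $I$. Such copies are only ever split or handed to a child. So they form a thread $\theta$ of $⫰I$. We show that $\theta$ is false, which is a contradiction.

*The antecedent of $\theta$ is true.* Take a thread of this antecedent. If no conjunct is chosen in it, it is true. Suppose $T_b$ is chosen. Some member of the chain offers $b$: it is $c_{b+1}$ if the chain is infinite, and the last member otherwise. By Step 3, the request is eventually linked to a copy drawn from the premise of some $c_j$. From then on, its successive partners determine a thread of that premise with the same run of $T_b$. This thread is true because $c_j$ is bad.

*The consequent of $\theta$ is false.* If the chain is infinite, then no disjunct is ever chosen in $\theta$, since otherwise Step 2 would have made the next member final. If the chain is finite, the chosen disjunct has the same run as the goal of the last member, which is false.

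This proves Lemma 4.1. $\Box$

## 4.4 An infinitary rule

**Lemma 4.3** *Let $\Gamma$ be a finite list of sentences, let $L_0,L_1,\ldots$ be sentences, and let $T(x)$, $Z(z)$ be formulas with no other free variables. Suppose a program outputs uniform solutions of*

$$\Gamma\Rightarrow \sqcap xT(x) ⟜ \textstyle\bigsqcup_zZ(z),$$
$$\Gamma\Rightarrow (T(n) ⟜ L_{n+1}) ⟜ L_n,\qquad \Gamma\Rightarrow(\sqcap xT(x) ⟜ Z(z)) ⟜ L_n$$

*for all $n\in\mathbb N$ and $z\in\mathcal Z$. Then $\Gamma\Rightarrow L_0$ has a uniform solution. This machine can be constructed effectively from the program, without running it.*

**Proof.** Take $T_b=T(b)$ and $Z_z=Z(z)$. Composition and Lemma 3.3 give machines for $\Gamma\Rightarrow I$ and $\Gamma\Rightarrow S$, which call the program only during play. Compose them with the machine of Lemma 4.1. None of these machines depends on the interpretation. $\Box$

# 5 The incompleteness of intuitionistic logic

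Let $K_1$ be $\Gamma_1\Rightarrow G$, where $\Gamma_1$ is the list (1). Write $U$ for $\sqcup xB(x) ⟜ Q$. Let $K_2$ be $\Gamma_2\Rightarrow G$, where $\Gamma_2$ is

$$\sqcup x\big((B(x) ⟜ Q) ⟜ G\big) ⟜ G,\qquad U ⟜ \sqcup zZ(z),\qquad \sqcup z\big(U ⟜ Z(z)\big) ⟜ G .$$

Then $K_1$ is a $\{⟜,\sqcup,\sqcap x\}$-sentence and $K_2$ is a $\{⟜,\sqcup x\}$-sentence.

**Lemma 5.1** *$K_1$ and $K_2$ are uniformly valid and are not provable in* **INT**.

**Proof.** Apply Lemma 4.3 with $L_n=G$ for all $n$. For $K_1$, take $\mathcal Z=\{1,2\}$. For $K_2$, take $\mathcal Z=\mathbb N$ and let $T(x)$ be $B(x) ⟜ Q$, so that $\sqcap xT(x)$ is equivalent to $U$ in **INT**. In both cases all the required sequents are provable. Their proofs can be found by search, and Fact 3.1 turns them into uniform solutions.

For unprovability, consider the following Kripke model with constant domain $\mathbb N$. It has worlds $w_0<w_1<\cdots$, two maximal worlds $u_1,u_2$ above all $w_n$, and for each $b$ a maximal world $v_b$ above exactly $w_0,\ldots,w_b$. Atoms are forced as follows:

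- $G$ at the maximal worlds;
- $Z(1)$ at $u_1$, $Z(2)$ at $u_2$, and $B(b)$ at $v_b$;
- $T(b)$ at the worlds $w$ with $w\not\le v_b$.

No other atoms are forced. Then $T(b)$ and $B(b) ⟜ Q$ hold at the same worlds. Both $\sqcap xT(x)$ and $U$ hold exactly at $u_1$ and $u_2$. So the second member of each $\Gamma_i$ holds everywhere.

The other members have consequent $G$, so they hold at maximal worlds. Their antecedents fail at every $w_n$. Indeed, $T(b) ⟜ G$ fails because of $w_m$ for any $m>\max(n,b)$, and $U ⟜ Z(z)$ fails because of a world $u_i$ with $i\ne z$. Thus $w_0$ forces $\Gamma_1$ and $\Gamma_2$ but not $G$. $\Box$

# 6 Nonaxiomatizability

## 6.1 The sentence of a tree

A **tree** is a set of finite sequences of natural numbers closed under initial segments. It is $\Pi^1_1$-complete to tell, from a primitive recursive definition of a tree, whether the tree is well-founded, that is, has no infinite path (Kleene; see [9, Chapter 16]).

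Replace a tree by the set of sequences that pointwise dominate one of its members of the same length. The result is again a primitive recursive tree. By König's lemma, it has an infinite path iff the original does. So we may and do assume that our tree $\tau$ is closed under pointwise increase.

Fix a standard coding $s\mapsto\sigma_s$ of all finite sequences, with $\sigma_0$ empty. Let $g(s,k)$ be the primitive recursive function giving the code of $\sigma_s$ followed by $k$. We use the letters $\mathit{Suc}(x,y)$, $\mathit{Next}(m,n,m')$ and $\mathit{Out}(m)$, with the intended meanings $y=x+1$, $m'=g(m,n)$ and $\sigma_m\notin\tau$.

Let $x_0$ stand for the constant $0$, let $x_1,x_2,\ldots$ be distinct variables, and let $C_{i,j}$ be the list

$$\mathit{Suc}(x_i,x_{i+1}),\ \ldots,\ \mathit{Suc}(x_{j-1},x_j),$$

which is empty when $i=j$. From the definition of $\tau$ one effectively obtains a finite list $\mathit{Ar}$ of Horn sentences with two properties. Here a Horn sentence is the $\sqcap$-closure of an iterated implication between atoms, and auxiliary letters are allowed.

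**(A1)** All members of $\mathit{Ar}$ are classically true in $\mathbb N$ under the intended meanings of their letters.

**(A2)** If $g(s,k)=s'$, then for all large $N$, **INT** derives $\mathit{Next}(x_s,x_k,x_{s'})$ from $\mathit{Ar}$ and $C_{0,N}$. Likewise it derives $\mathit{Out}(x_s)$ if $\sigma_s\notin\tau$.

To get $\mathit{Ar}$, take a letter for the graph of each function in the primitive recursive definitions of $g$ and of the characteristic function of $\tau$. Write each defining equation as a Horn clause, using $0$ and $\mathit{Suc}$, and add clauses that read $\mathit{Next}$ and $\mathit{Out}$ off these graphs. A computation involving only numbers up to $N$ then becomes a derivation as in (A2). We call the letters of $\mathit{Ar}$ **arithmetical**.

Take three further letters $L,T,Z$. Let $\Gamma$ consist of $\mathit{Ar}$ and the $\sqcap$-closures of the following formulas:

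$$\begin{array}{ll}
\text{(H1)} & \sqcap y\big(\mathit{Suc}(x,y) ⟜ L(m,n)\big) ⟜ L(m,n)\\[2pt]
\text{(H2)} & \mathit{Suc}(n,n') ⟜ \big(T(m,b) ⟜ L(m,n')\big) ⟜ L(m,n)\\[2pt]
\text{(H3)} & \sqcap bT(m,b) ⟜ \bigsqcup_zZ(m,z)\\[2pt]
\text{(H4)} & \mathit{Next}(m,n,m') ⟜ L(m',m') ⟜ \big(\sqcap bT(m,b) ⟜ Z(m,z)\big) ⟜ L(m,n)\\[2pt]
\text{(H5)} & \mathit{Out}(m) ⟜ L(m,m).
\end{array}$$

When $\mathcal Z=\{1,2\}$, (H4) is taken twice, with $z=1$ and $z=2$. Define

$$K_\tau\ =\ \Gamma\Rightarrow L(0,0).$$

Its operators are $⟜,\sqcap x$ and either $\sqcup$ or $\sqcup x$, according to $\mathcal Z$. Intuitively, $m$ is the current node of the tree and $n$ is a counter. Each use of (H2) supplies one fact $T(m,b)$ and raises the counter. By delaying its answer in (H3), the environment can force the counter up before (H4) moves to a child of the node.

## 6.2 Constructing a solution when $\tau$ is well-founded

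**Lemma 6.1** *If $\tau$ is well-founded, then $K_\tau$ is uniformly valid.*

**Proof.** Put

$$\Lambda_s=\sqcap x_1\ldots\sqcap x_s\big(C_{0,s} ⟜ L(x_s,x_s)\big),$$

so that $\Lambda_0=L(0,0)$. By (H1), when deriving an $L$-atom from $\Gamma$ we may assume $\mathit{Suc}(x_j,x_{j+1})$ for a new variable $x_{j+1}$. We call this *extending the chain*.

Suppose $\sigma_s\notin\tau$. Then **INT** proves $\Gamma\Rightarrow\Lambda_s$: extend the chain far enough, derive $\mathit{Out}(x_s)$ by (A2), and use (H5).

Suppose $\sigma_s\in\tau$. Substitute arbitrary constants for $x_1,\ldots,x_s$, and write $a$ for the constant now standing for $x_s$. Under this substitution, let $\Delta$ be the list $\Gamma,C_{0,s}$, and let

$$L_k=\sqcap x_{s+1}\ldots\sqcap x_{s+k}\big(C_{s,s+k} ⟜ L(a,x_{s+k})\big).$$

Thus $L_0=L(a,a)$. For all $k$ and $z$, with $s'=g(s,s+k)$, **INT** proves

$$\begin{array}{rcl}
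\Delta&\Rightarrow&\sqcap bT(a,b) ⟜ \bigsqcup_zZ(a,z),\\[2pt]
\Delta&\Rightarrow&(T(a,k) ⟜ L_{k+1}) ⟜ L_k,\\[2pt]
\Delta,\Lambda_{s'}&\Rightarrow&(\sqcap bT(a,b) ⟜ Z(a,z)) ⟜ L_k .
\end{array}$$

The first sequent is (H3). For the other two, assume $C_{s,s+k}$ and aim at $L(a,x_{s+k})$. For the second, extend the chain by one step. The assumption $T(a,k) ⟜ L_{k+1}$ then gives $T(a,k) ⟜ L(a,x_{s+k+1})$, and (H2) applies. For the third, extend the chain far enough. Then (A2) gives $\mathit{Next}(a,x_{s+k},x_{s'})$, the sentence $\Lambda_{s'}$ gives $L(x_{s'},x_{s'})$, and (H4) applies.

Now suppose that a program supplies uniform solutions of $\Gamma\Rightarrow\Lambda_{g(s,j)}$ for all $j$. Composition and Lemma 4.3 yield a uniform solution of $\Delta\Rightarrow L(a,a)$, effectively in the substituted constants. Applying Lemma 3.3 to the $s$ quantifiers, we get a uniform solution of $\Gamma\Rightarrow\Lambda_s$.

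Let $\varphi_p$ be the partial function computed by program $p$. We have described a total computable function $\Phi$ such that the machine $\Phi(p,s)$ is a uniform solution of $\Gamma\Rightarrow\Lambda_s$ in each of two cases:

- $\sigma_s\notin\tau$;
- $\varphi_p(g(s,j))$ is a uniform solution of $\Gamma\Rightarrow\Lambda_{g(s,j)}$ for every $j$.

By the recursion theorem, choose $p$ with $\varphi_p(s)=\Phi(p,s)$ for all $s$. Say that $s$ *fails* if $\varphi_p(s)$ is not a uniform solution of $\Gamma\Rightarrow\Lambda_s$. If $s$ fails, then $\sigma_s\in\tau$ and some $g(s,j)$ fails. So a failure of $0$ would produce an infinite path in $\tau$. Hence $\varphi_p(0)$ is a uniform solution of $K_\tau$. $\Box$

## 6.3 The counterstrategy

**Lemma 6.2** *If $\tau$ has an infinite path, then $K_\tau$ is not valid.*

The proof takes up the rest of this section. Fix an infinite path $f$. Call $m$ **good** if $\sigma_m$ pointwise dominates the initial segment of $f$ of the same length. For every $m$, put $h(m)=f(|\sigma_m|)$. Then:

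- $0$ is good;
- if $m$ is good, then $\sigma_m\in\tau$;
- if $m$ is good and $n\ge h(m)$, then $g(m,n)$ is good.

Interpret the arithmetical atoms as moveless games, true or false according to their intended meanings. By (A1), all members of $\mathit{Ar}$ are true in every run. Interpret each closed atom with letter $L$, $T$ or $Z$ as a game with a single move, in which the provider gives a number as its **answer**. The atom is true iff the provider gives a **correct** answer. The sets of correct answers do not affect legality, and we choose them after the play.

Fix an HPM and a valuation. The environment acts between the steps of the HPM. To **issue a token** for an atom, it picks a number greater than all numbers used so far by either player, including earlier tokens.

A copy of one of (H1)–(H5) is **active** once the machine has chosen values for all variables of its closure. These values, including $z$ in either version of (H4), are its **parameters**. When a copy becomes active, the environment does the following.

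- In (H1) it chooses $y=x+1$.
- In (H2) it issues a token for $T(m,b)$ and answers the premise $T(m,b)$ with it.
- In (H3) it splits the antecedent into $h(m)+1$ copies and chooses $b=0,\ldots,h(m)$ in them.
- In (H4) it issues one token for all the atoms $T(m,b)$, $b\in\mathbb N$. From then on it answers with this token whenever the machine chooses some $b$ in a copy of the premise $\sqcap bT(m,b)$.

These tokens are **premise tokens**. The environment makes no other splits. If the machine splits a copy, both halves inherit its status and its tokens.

The **demands** of an active copy are the non-arithmetical atoms that the machine provides in it. They are:

| Copy of | Demands |
|---|---|
| (H1) | $L(m,n)$ |
| (H2) | $L(m,n')$ |
| (H3) | $T(m,0),\ldots,T(m,h(m))$ |
| (H4) | $L(m',m')$ and $Z(m,z)$ |
| (H5) | none |

A demand, or the main consequent $L(0,0)$, is **met** by $r$ if the machine answers it with a token $r$ previously issued for that atom. An answer that does not meet a demand can never become a token for its atom later. An active copy is **ready** if all its demands are met and, in the case of (H2), (H4) and (H5), its initial arithmetical antecedent is true.

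The environment **serves** each ready copy that has not been served yet. That is, it issues a **conclusion token** for the final consequent and answers with it. In (H3) it must first choose a disjunct, and does so by the following rule.

> If some demand was met by a premise token of (H4), take the first such demand. Let $z_0$ be the parameter $z$ of the copy that issued this token, and choose the least element of $\{1,2\}\setminus\{z_0\}$. Otherwise choose $1$.

If the main consequent is ever met, then from that moment on the environment serves all unserved active copies, ready or not, choosing $1$ in (H3).

## 6.4 Constructing a counterinterpretation

We choose the correct answers so that $L(0,0)$ is false and all threads of (H1)–(H5) are true. By Lemma 3.4 this will prove Lemma 6.2. Threads that never become active are true automatically.

*Case 1: the main consequent is never met.* Let the correct answers for an atom be the tokens issued for it. Then $L(0,0)$ is false, all premises are true, and every served thread is true. An active thread that is never served has a false arithmetical antecedent or a demand that is never met. Such a demand is false, while its premise, if any, is true. In either event the thread has a false antecedent, so it is true.

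*Case 2: the main consequent is met by a token $r_0$.* We first trace $r_0$ backwards.

**Claim 6.3** *There are tokens $r_0,\ldots,r_k$ and copies $D_0,\ldots,D_{k-1}$ such that:*

1. *for $i<k$, $r_i$ is the conclusion token with which $D_i$ was served, and $r_{i+1}$ met a demand of $D_i$;*
2. *$r_k$ is a premise token that belongs to none of $D_0,\ldots,D_{k-1}$.*

**Proof.** Each token we select will have been issued earlier than the preceding one. So the process terminates, and all the $D_i$ were ready when served. We maintain the following condition, which holds for $i=0$.

> The token $r_i$ was issued for $L(m,n)$ with $m$ good. Those of $D_0,\ldots,D_{i-1}$ whose parameter $m$ has this value are copies of (H1) or (H2), and exactly $n-m$ of them are copies of (H2). In all the others, the parameter $m$ codes a shorter sequence.

Tokens for $L$-atoms are conclusion tokens, so $D_i$ is defined. It is not a copy of (H5), because $\mathit{Out}(m)$ is false. If it is a copy of (H1) or (H2), let $r_{i+1}$ be the token that met its demand, which is $L(m,n)$ or $L(m,n+1)$ respectively. If it is a copy of (H4) and $n\ge h(m)$, let $r_{i+1}$ be the token that met $L(m',m')$, where $m'=g(m,n)$ is good. In all three situations the condition is preserved.

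So we eventually reach a copy $D_i$ of (H4) with $n<h(m)$. Let $r_{i+1}$ be the token that met its demand $Z(m,z)$. Then $D_{i+1}$ is a copy of (H3) with parameter $m$, in which the environment chose $z$. Its demands were met by premise tokens of copies of (H2) or (H4) with this same $m$.

Suppose one of these tokens comes from (H4). Let $r_{i+2}$ be the one that determined the choice. It was issued by a copy with parameter $z_0\ne z$, so it does not belong to $D_i$. And $D_i$ is the only copy of (H4) on our list with this $m$.

Otherwise the demands were met by $h(m)+1$ premise tokens of (H2). They are distinct, since they were issued for distinct atoms. At most $n-m<h(m)$ of them belong to copies on our list. Let $r_{i+2}$ be one of the others.

In both situations take $k=i+2$. $\Box$

Let the correct answers for an atom be the tokens issued for it other than $r_0,\ldots,r_k$. Then $L(0,0)$ is false. Every active thread is served, and it is true unless its conclusion token is some $r_i$ with $i<k$. In that event the thread passes through $D_i$, so it has a demand answered by the incorrect $r_{i+1}$.

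The premise of this demand, if any, is true. It is either $\mathit{Suc}(x,x+1)$, or it is answered throughout by the premise token of $D_i$. That token is not $r_k$ by Claim 6.3, and it is none of the conclusion tokens $r_0,\ldots,r_{k-1}$. So the thread has a false antecedent and is true. This proves Lemma 6.2. $\Box$

# 7 Dedollarization

Let $K$ be a sentence and $P_0$ a $0$-ary letter not in $K$. Let $F$ be the $\sqcap$-conjunction of $P_0$ and the $\sqcap$-closures of all nonlogical atomic subformulas of $K$. Let $K'$ be the result of replacing $\$$ by $F$ in $K$. If $K$ is quantifier-free, so is $K'$. If $K$ contains neither $\sqcup$ nor $\sqcup x$, the same holds for $K'$.

**Lemma 7.1** *If $K'$ is provable in* **INT**, *so is $K$. If $K$ is valid, so is $K'$.*

**Proof.** Substituting $\$$ for $P_0$ makes $F$ equivalent to $\$$, and hence $K'$ equivalent to $K$. This gives the first statement.

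For the second, take any interpretation $^*$. Change it by assigning $P_0^*$ to the base of $\$$ and to every closed nonlogical atom that is not an instance of an atomic subformula of $K$. This does not affect $K'^*$. Now $(F ⟜ \$)^*$ has a solution: wait for the adversary to choose a conjunct of $\$^*$, select the same game in $F^*$, and copy moves. Since **INT** proves $(F ⟜ \$),K\Rightarrow K'$, composition turns a solution of $K^*$ into one of $K'^*$. $\Box$

# 8 Completeness without disjunction and the existential quantifier

**Lemma 8.1** *A $\{⟜,\sqcap,\sqcap x\}$-sentence that is not provable in* **INT** *is not valid.*

**Proof.** Define a **normal** formula, inductively, to be one of the form

$$\sqcap\vec x\,(N_1 ⟜ \cdots ⟜ N_r ⟜ A).$$

Here $\vec x$ is nonempty (vacuous quantifiers are allowed), $r\ge0$, the $N_i$ are normal, and $A$ is an atom, called the **head**. Distributing $⟜$ and $\sqcap x$ over $\sqcap$, currying, and moving quantifiers out of consequents makes the given sentence equivalent in **INT** to a conjunction of normal sentences. One of these, say $K$, is unprovable. By composition it suffices to show that $K$ is not valid.

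Interpret each closed atom as a game in which only the provider moves, and may name any numbers, any number of times. A legal run is thus a finite or infinite sequence of numbers. Such a game is static whatever the winning sequences are. We choose them after the play.

Call a normal subgame a **task** if the machine provides it, and a **resource** if the environment does. It is **active** once its variables $\vec x$ have been given values. The whole game $K$ is a task. The antecedents of an active task, called its **hypotheses**, are recurrences of resources. The antecedents of an active resource are recurrences of tasks.

Fix an HPM and a valuation. The environment activates a task by giving its variables distinct constants that occur neither in $K$ nor in the play so far. It begins by activating $K$. After each step of the HPM it does two things in every current copy of an active resource:

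1. in each antecedent, it splits the inactive copy and activates one half;
2. in the head, it names a number never used before.

This takes finitely many moves each time. In the completed run, tasks and resources are specified by choosing threads in all enclosing recurrences. Two facts follow from the counterstrategy.

**(R1)** Each antecedent of an active resource contains infinitely many active tasks, activated with pairwise disjoint sets of constants.

**(R2)** Different active resources have different runs in their heads. Indeed, from some moment on they are different active copies, and then one of them receives a number that the other never does.

We select active tasks $E_0,E_1,\ldots$, beginning with $E_0=K$. Let $A_k$ be the closed atom at the head of $E_k$, and $\rho_k$ its run. Let $\Gamma_k$ list the hypotheses of $E_0,\ldots,E_k$, as sentences. We maintain

$$\mathbf{INT}\nvdash\Gamma_k\Rightarrow A_k .$$

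This holds for $k=0$, because $K$ is unprovable and was activated with new distinct constants.

Suppose some hypothesis of $E_0,\ldots,E_k$ has an active thread $R_k$ with head $A_k$ and head run $\rho_k$. If there is no such thread, stop. The resource $R_k$ is an instance $N_1 ⟜ \cdots ⟜ N_r ⟜ A_k$ of a member of $\Gamma_k$. So $\Gamma_k\Rightarrow N_i$ is unprovable for some $i$. By (R1), the antecedent $⫰N_i$ of $R_k$ has an active task whose activating constants occur neither in $\Gamma_k$ nor in $N_i$. Take it as $E_{k+1}$. The choice of constants preserves unprovability.

Now declare a run $\rho$ of a closed atom $A$ false iff $(A,\rho)=(A_k,\rho_k)$ for some $k$. We claim that every $E_k$ is false and every thread of every hypothesis of every $E_k$ is true. We prove both statements together, by induction on the number of operators in the formula concerned.

The task $E_k$ has a false head and, by induction, true hypotheses. So it is false.

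Let $R$ be a thread of a hypothesis of $E_k$. It is true if it is inactive or has a true head. Otherwise its head and head run are $A_j$ and $\rho_j$ for some $j$. The selection did not stop at $j$, for then $k\le j$ and $R$ would have allowed it to continue. So $R_j$ exists, and $R=R_j$ by (R2). Hence $E_{j+1}$ is a thread of an antecedent of $R$. It is false by induction, so $R$ is true.

In particular $E_0=K$ is false, and Lemma 3.4 applies. $\Box$

# 9 Finishing the proof of the main theorem

For clause (a), provability implies uniform validity by Fact 3.1, and uniform validity implies validity. It remains to show that a valid $O$-sentence $K$ is provable.

If $O$ does not contain $⟜$, no $O$-sentence is valid. To see this, interpret all atoms and the base of $\$$ as the always-lost moveless game. The environment then wins by making arbitrary choices whenever it can.

If $O$ contains $⟜$, then it does not contain $\sqcup x$, and it omits $\sqcup$ or $\sqcap x$. By Lemma 7.1 we may pass to the $\$$-free sentence $K'$. If $\sqcup$ is omitted, Lemma 8.1 shows that $K'$ is provable. If $\sqcap x$ is omitted, $K'$ is quantifier-free, and its distinct atoms behave as distinct propositional letters, both in proofs and in interpretations. Then $K'$ is provable by Theorem 2.6 of [4], which states that a propositional formula is intuitionistically provable iff it is valid.

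Clause (b) is Lemma 5.1.

For clause (c), take $\mathcal Z=\{1,2\}$ if $\sqcup\in O$, and $\mathcal Z=\mathbb N$ otherwise. Then $K_\tau$ is an $O$-sentence computable from the definition of $\tau$. By Lemmas 6.1 and 6.2,

$$\tau\text{ is well-founded}\iff K_\tau\text{ is uniformly valid}\iff K_\tau\text{ is valid}.$$

Hence both sets are $\Pi^1_1$-hard. $\Box$
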